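\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\vep}{\varepsilon}
\newcommand{\std}{\stackrel{d}{\rightarrow}}
\newcommand{\stv}{\stackrel{v}{\rightarrow}}
\newcommand{\ul}{\underline}
\newcommand{\ov}{\overline}

\begin{document}

\title[Large deviations for heavy-tailed time series by compactness]
{A compactness proof of large deviations for functionals of heavy-tailed time series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Mikosch and Wintenberger on large
deviations for functionals of a regularly varying time series. The normalized
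expectation in that theorem equals the conditional mean of one increment of the
functional, taken over a block which ends at a last exceedance. Anti-clustering
makes the length of this block tight, and the continuous mapping theorem does the
rest. The argument also identifies the exact anti-clustering condition for the
theorem and gives a direct proof of the associated ruin asymptotics.
\end{abstract}

\maketitle

\section{Background and basic motivation}\label{sec:intro}

Large values of a dependent sequence tend to arrive in clusters, and much of the
limit theory for heavy-tailed time series rests on the description of a single
cluster. Davis and Hsing \cite{DH} developed such a theory for regularly varying
sequences by means of point processes. Yun \cite{Yun} and Segers \cite{S03,S05}
studied functionals of clusters, and Basrak and Segers \cite{BS} introduced the
tail process, in terms of which the limits are now usually written. Mikosch and
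Wintenberger \cite[Theorem 3.1]{MW} proved a uniform large deviation theorem for
bounded functionals of a sample path which vanish near the origin. They deduced
from it limit theory for point processes, sums and suprema of random walks. This
theorem is our subject.

There are two established routes to results of this kind. The proof in \cite{MW}
writes the functional as a telescoping sum, an idea of Jakubowski and Kobus
\cite{JK} and Jakubowski \cite{J}; see also Buritic\'a et al.\ \cite{BMW}. It cuts
each increment off after $k$ terms, estimates the error, and lets first the sample
size and then $k$ tend to infinity. The second limit needs dominated convergence
and the fact, taken from \cite[Proposition 4.2]{BS}, that the tail process tends
to zero. The other route decomposes the sample at its first exceedance. It is
followed by Basrak et al.\ \cite[Theorem 2.2, Lemma 3.3]{BPS} under a two-sided
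anti-clustering condition, and by Freitas et al.\ \cite[Theorem 2.11]{FFMT}, who
obtain error terms. These proofs also use a window of fixed length and an iterated
limit, and they involve the extremal index as well. They lead to a different
expression for the limit; Planini\'c and Soulier \cite{PS} compare the two
expressions. A textbook account is Kulik and Soulier \cite[Chapter 6]{KS}.

We keep the telescoping sum but do not approximate it. Divided by the sample size,
it is the mean of one increment with a uniformly distributed horizon, and this
increment can be stopped at its last exceedance without changing its value. The
result is the exact identity \eqref{eq:id}. The anti-clustering condition is then
used once, to see that the time of the last exceedance is tight. We never have to
identify the limit law of this time, since every subsequential limit gives the
same answer. Thus there is no window, no error estimate and no iterated limit, and
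the decay of the tail process comes out of the proof instead of being imported.
On the other hand, a compactness argument gives no rate of convergence.

The ingredients have precedents. Differences of conditional expectations, as in
\eqref{eq:id}, appear in the approximations of \cite{Yun,S03,S05}. Tightness of
cluster lengths is noted by Drees and Rootz\'en \cite[Lemma 5.2]{DR}. Weak
convergence of a growing block, given an exceedance at time zero, is proved in
\cite[Theorem 6.1.4]{KS} under the two-sided condition. Planini\'c \cite{P}
develops the Palm interpretation of such conditioning. Our contribution is to
combine the exact identity with tightness, so that the approximation steps become
unnecessary.

We now fix the setting. Let $(X_t)_{t\in\Z}$ be strictly stationary with values in
$\R^d$. For any sequence $z$ write $z_{s,t}=(z_s,\dots,z_t)$; this is the empty
block $\emptyset$ if $s>t$. Condition ${\bf (RV_\alpha)}$, regular variation with
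index $\alpha>0$, means that $\P(|X_0|>x)$ varies regularly with index $-\alpha$
and that there are Radon measures $\mu_l$ on $\ov\R^{dl}\setminus\{0\}$, with no
mass at infinity, such that
\[
\frac{\P(x^{-1}X_{1,l}\in\cdot)}{\P(|X_0|>x)}\stv\mu_l\,,\qquad x\to\infty\,,\quad l\ge1\,.
\]
We use its standard description \cite[Theorems 2.1 and 3.1]{BS}: there is a
\emph{tail process} $Y=(Y_t)_{t\ge0}$ such that, in the product space $(\R^d)^\N$,
\begin{equation}\label{eq:tail}
\big((x^{-1}X_t)_{t\ge0}\ \big|\ |X_0|>x\big)\std Y\,,\qquad x\to\infty\,.
\end{equation}
Here $\N=\{0,1,\dots\}$. One has $\P(|Y_0|>y)=y^{-\alpha}$ for $y\ge1$, and
$|Y_0|$ is independent of the \emph{spectral tail process} $\Theta=Y/|Y_0|$.

Section~\ref{sec:prel} lists the conditions, and Section~\ref{sec:main} states the
large deviation theorem together with a converse. Section~\ref{sec:appl} treats
ruin probabilities. All proofs are in Section~\ref{sec:proofs}; the main one is
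Section~\ref{sec:proofmain}. No result of \cite{MW} is used. We refer to that
paper by the numbering of its arXiv version.

\section{Preliminaries}\label{sec:prel}

\subsection{The anti-clustering condition}
Put $M_{k,n}=\max_{k\le t\le n}|X_t|$. Throughout, $\Lambda_n\subset(0,\infty)$ are
non-empty sets with $\inf\Lambda_n\to\infty$. The uniform anti-clustering
condition of \cite{MW} at the level $\vep>0$ reads
\begin{equation}\label{eq:ac}
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}
\P\big(M_{k,n}>\vep x\ \big|\ |X_0|>\vep x\big)=0\,.
\end{equation}

\subsection{Functionals and their increments}
Let $f$ be a complex-valued Borel function on the set
$\bigcup_{l\ge0}(\R^d)^l$ of finite blocks. As in \cite{MW}, we consider the
following condition.
\begin{itemize}
\item[{\bf (C$_\vep$)}] The function $f$ is bounded and $f(\emptyset)=0$. Its value
does not change when a first or last entry of norm at most $\vep$ is removed from
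a block. For each $l\ge1$, its restriction to $(\R^d)^l$ is $\mu_l$-a.e.\
continuous.
\end{itemize}
If $|z_t|\le\vep$ for all large $t$, then $f(z_{i,m})$ is eventually constant in
$m$, and $f(z_{i,\infty})$ denotes this constant. The \emph{increment} of $f$ is
\[
\Delta f(z_{0,m})=f(z_{0,m})-f(z_{1,m})\,,\qquad 0\le m\le\infty\,.
\]
Condition {\bf (C$_\vep$)} enters through boundedness and the following
properties.
\begin{enumerate}
\item[(D1)] $\Delta f(z_{0,m})=0$ if $|z_0|\le\vep$.
\item[(D2)] $\Delta f(z_{0,m})=\Delta f(z_{0,l})$ if $0\le l\le m$ and
$|z_t|\le\vep$ for $l<t\le m$.
\item[(D3)] For each finite $m$, $\Delta f$ is a.s.\ continuous at $\vep Y_{0,m}$.
\end{enumerate}
The first two are immediate. The third is the usual consequence of a.e.\
continuity. Indeed, $f$ vanishes near the origin, and off the origin the law of
$\vep Y_{i,m}$, $i=0,1$, is at most $\vep^\alpha\mu_{m+1-i}$. To see the latter,
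let $x\to\infty$ in
$\E[\varphi(x^{-1}X_{i,m})\mid|X_0|>\vep x]\le
\E\varphi(x^{-1}X_{i,m})/\P(|X_0|>\vep x)$
for continuous $\varphi\ge0$ with compact support not containing $0$.

\subsection{Weak convergence}
We need three textbook facts about laws on a Polish space
\cite[Theorems 5.1, 2.1 and 2.7]{B}. A tight sequence has a weakly convergent
subsequence. If $\xi_n\std\xi$, then $\P(\xi\in G)\le\liminf_n\P(\xi_n\in G)$ for
open $G$. If $\xi_n\std\xi$ and a Borel map $g$ is a.s.\ continuous at $\xi$, then
$g(\xi_n)\std g(\xi)$; for bounded $g$ the expectations converge too.

\section{Large deviations for functionals of a heavy-tailed time series}\label{sec:main}

The following statement contains Theorem 3.1 of \cite{MW}.

\begin{theorem}\label{thm:main}
Let $\vep>0$, and let $(X_t)$ be a strictly stationary $\R^d$-valued sequence for
which
\begin{enumerate}
\item[\rm 1.] ${\bf (RV_\alpha)}$ holds for some $\alpha>0$,
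\item[\rm 2.] the anti-clustering condition \eqref{eq:ac} holds at the level $\vep$.
\end{enumerate}
Then $\Theta_t\to0$ a.s., and for every $f$ satisfying {\bf (C$_\vep$)}, as
$n\to\infty$,
\begin{equation}\label{eq:main}
\sup_{x\in\Lambda_n}\Big|\frac{\E f(x^{-1}X_{1,n})}{n\,\P(|X_0|>x)}
-\int_0^\infty\E\big[f(y\Theta_{0,\infty})-f(y\Theta_{1,\infty})\big]\,
d(-y^{-\alpha})\Big|\to0\,.
\end{equation}
\end{theorem}

We prove this in Section~\ref{sec:proofmain}.

\begin{remark}
In \cite{MW}, condition \eqref{eq:ac} is assumed at all levels, together with
$n\,\P(|X_0|>\inf\Lambda_n)\to0$. We need only the level $\vep$, and we do not use
the growth condition.
\end{remark}

\begin{remark}
The formulation of {\bf (C$_\vep$)} in \cite{MW} does not name the measure to which
``a.e.'' refers. We take the limit measures, in the spirit of
\cite[Remark 3.4]{BPS}, and the proof uses only (D3). With Lebesgue measure the
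statement would be false. For example, let $X_t=(\xi_t,1)$ with iid Pareto
$\xi_t$, and let $f$ indicate that some entry has norm greater than $1$ and a
non-zero second coordinate. If $n\,\P(|X_0|>x)\to0$, the ratio in \eqref{eq:main}
tends to $1$, whereas the integral is $0$.
\end{remark}

The proof shows that an averaged form of \eqref{eq:ac} suffices, and this form is
also necessary.

\begin{corollary}\label{cor:iff}
Assume ${\bf (RV_\alpha)}$ and $\Theta_t\to0$ a.s., and let $\vep>0$. Then
\eqref{eq:main} holds for all $f$ satisfying {\bf (C$_\vep$)} if and only if
\begin{equation}\label{eq:acav}
\lim_{k\to\infty}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}\frac1n\sum_{m=k}^{n-1}
\P\big(M_{k,m}>\vep x\ \big|\ |X_0|>\vep x\big)=0\,.
\end{equation}
\end{corollary}

See Section~\ref{sec:proofiff} for the proof.

\section{An application to ruin probabilities}\label{sec:appl}

Let $d=1$. Write $S_t=\sum_{i=1}^tX_i$ and
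$\ov S_t=\sum_{i=1}^tX_i\1_{|X_i|\le\vep x}$. For a finite or absolutely summable
real sequence $z$, let $\Phi(z)\ge0$ be the supremum of its partial sums, the
empty sum included. The next result is Theorem 4.9 of \cite{MW}. The proof given
there relies on a separate large deviation theorem for suprema, which we do not
need.

\begin{theorem}\label{thm:ruin}
Let $(X_t)$ be a strictly stationary real sequence with mean zero which satisfies
${\bf (RV_\alpha)}$ for some $\alpha>1$. Assume that, for $\Lambda_n=[C_1n,C_2n]$
and all $0<C_1<C_2$,
\begin{enumerate}
\item[\rm 1.] condition \eqref{eq:ac} holds for every $\vep>0$,
\item[\rm 2.] small values are negligible: for every $\delta>0$,
\begin{equation}\label{eq:vsv}
\lim_{\vep\downarrow0}\limsup_{n\to\infty}\sup_{x\in\Lambda_n}
\frac{\P(\max_{t\le n}|\ov S_t|>\delta x)}{n\,\P(|X_0|>x)}=0\,,
\end{equation}
\item[\rm 3.] $B=\sum_{t\ge0}|\Theta_t|$ satisfies $\E B^{\alpha-1}<\infty$.
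\end{enumerate}
Then, for every $\rho>0$,
\begin{equation}\label{eq:ruin}
\lim_{x\to\infty}\frac{\P(\sup_{t\ge0}(S_t-\rho t)>x)}{x\,\P(|X_0|>x)}
=\frac{\E\big[\Phi(\Theta_{0,\infty})^\alpha-\Phi(\Theta_{1,\infty})^\alpha\big]}
{(\alpha-1)\rho}\,.
\end{equation}
\end{theorem}

The proof, in Section~\ref{sec:proofruin}, follows that of
Theorem~\ref{thm:main}. The random horizon now also records when the cluster
occurs, and hence how much drift it has to overcome.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proofmain}
It is enough to prove convergence along an arbitrary sequence of pairs $(n,x)$
with $n\to\infty$ and $x\in\Lambda_n$. Put $Z=(x^{-1}X_t)_{t\ge0}$ and
$p=\P(|Z_0|>\vep)$, and let $\P^*,\E^*$ refer to conditioning on
$\{|Z_0|>\vep\}$. Take $U$ uniform on $\{0,\dots,n-1\}$ and independent of
$(X_t)$. Under $\P^*$ define
\[
L=\max\{t\le U:\ |Z_t|>\vep\}\ge 0\,.
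\]

\emph{The identity.} By stationarity,
$\E\Delta f(Z_{0,m})=\E f(Z_{1,m+1})-\E f(Z_{1,m})$. Sum over $0\le m<n$ and use
(D1) and (D2) to get
\begin{equation}\label{eq:id}
\E f(Z_{1,n})=n\,\E\Delta f(Z_{0,U})=np\,\E^*\Delta f(Z_{0,L})\,.
\end{equation}

\emph{Tightness.} Under $\P^*$, we have $Z\std\vep Y$ by \eqref{eq:tail}, and $L$
is tight by \eqref{eq:ac} because $L\ge k$ implies $M_{k,n}>\vep x$. So every
subsequence has a further one along which $(Z,L)\std(\vep Y,\ell)$ in
$(\R^d)^\N\times\N$, for some finite random integer $\ell$. For fixed $t$, the
event $\{L<t,\,|Z_t|>\vep\}$ is an open condition on $(Z,L)$. It forces $U<t$, so
its probability is at most $t/n\to0$. Hence, almost surely,
\begin{equation}\label{eq:after}
|Y_t|\le1\qquad\text{for all }t>\ell\,.
\end{equation}
In particular $|Y_0|\limsup_t|\Theta_t|\le1$. As $|Y_0|$ is unbounded and
independent of $\Theta$, this gives $\Theta_t\to0$ a.s.

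\emph{The limit.} The map $(z,l)\mapsto\Delta f(z_{0,l})$ is bounded. Since $\N$
is discrete, (D3) shows that it is a.s.\ continuous at $(\vep Y,\ell)$. Therefore
\[
\E^*\Delta f(Z_{0,L})\to\E\Delta f(\vep Y_{0,\ell})=\E\Delta f(\vep Y_{0,\infty})\,,
\]
where the equality comes from \eqref{eq:after} and (D2). The limit does not depend
on the subsequence, so the whole sequence converges. Since
$p/\P(|X_0|>x)\to\vep^{-\alpha}$ and $Y=|Y_0|\Theta$, identity \eqref{eq:id} yields
\[
\frac{\E f(Z_{1,n})}{n\,\P(|X_0|>x)}\to\vep^{-\alpha}\,\E\Delta f(\vep Y_{0,\infty})
=\int_\vep^\infty\E\Delta f(y\Theta_{0,\infty})\,d(-y^{-\alpha})\,.
\]
By (D1), the integrand vanishes for $y\le\vep$. This proves \eqref{eq:main}.\qed

\subsection{Proof of Corollary~\ref{cor:iff}}\label{sec:proofiff}
The average in \eqref{eq:acav} equals $\P^*(L\ge k)$. Condition \eqref{eq:ac} was
used above only for the tightness of $L$, so \eqref{eq:acav} is sufficient.

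Conversely, fix $k\ge1$. Let $f$ count the positions $j$ of a block for which
$|z_j|>\vep$ and no entry at a position $t\ge j+k$ has norm greater than $\vep$.
Then $0\le f\le k$, and $f$ is continuous off the $\mu_l$-null set where some
$|z_j|=\vep$. Thus $f$ satisfies {\bf (C$_\vep$)}. Under $\P^*$ we have
$\Delta f(Z_{0,L})=\1_{L<k}$. By \eqref{eq:id} and \eqref{eq:main},
$\P^*(L<k)\to\P(\sup_{t\ge k}|Y_t|\le1)$ uniformly for $x\in\Lambda_n$. This limit
tends to $1$ as $k\to\infty$, which is \eqref{eq:acav}.\qed

\subsection{Proof of Theorem~\ref{thm:ruin}}\label{sec:proofruin}
Fix $C,\vep>0$ and $b\ge1/2$. Let $x\to\infty$ along an arbitrary sequence, and put
$n=\lceil Cx\rceil$ and $r=\rho/x$. Eventually $x\in[n/(2C),n/C]$, so the notation
and the tightness step of Section~\ref{sec:proofmain} apply. Write
$\ul z=z\1_{|z|>\vep}$, entry by entry for sequences.

\emph{Large values up to time $n$.} For $1\le j\le n$ and $i=0,1$ define
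\[
u_j(b)=\P\Big(\max_{j\le t\le n}\Big(\sum_{s=j}^t\ul Z_s-rt\Big)>b\Big)\,,\qquad
W_i=\max_{0\le t\le U}\Big(\sum_{s=i}^t\ul Z_s-rt\Big)_+\,,
\]
and set $u_{n+1}(b)=0$. A time shift by $j$ gives
$u_{j+i}(b)=\P(W_i>b+rj\mid U=n-j)$. Moreover, $W_0=W_1$ if $|Z_0|\le\vep$.
Summing $u_j(b)-u_{j+1}(b)$ over $j$, we obtain the analogue of \eqref{eq:id}:
\[
u_1(b)=np\,\big[\P^*(W_0>b+r(n-U))-\P^*(W_1>b+r(n-U))\big]\,.
\]
Since $\ul Z_t=0$ for $L<t\le U$, we have $|W_i-\Phi(\ul Z_{i,L})|\le rL$, and
$rL\to0$ in $\P^*$-probability. Every subsequence has a further one along which
\[
(Z,L,r(n-U))\std(\vep Y,\ell,\rho CV)\,.
\]
Here $V$ is uniform on $(0,1)$, and it is independent of $Y$ because $U$ is
independent of $Z$. Truncation is a.s.\ continuous at $\vep Y_t$, as
$|Y_t|=|Y_0||\Theta_t|\ne1$ a.s., and $V$ has a density. So continuous mapping and
\eqref{eq:after} give
\[
\P^*(W_i>b+r(n-U))\to\P\big(\Phi(\ul{\vep Y}_{i,\infty})>b+\rho CV\big)
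=\frac{\E\,h(\Phi(\ul{\vep Y}_{i,\infty}))}{\rho C}\,,
\]
where $h(a)=\min\{(a-b)_+,\rho C\}$. The limit does not depend on the subsequence.
Since $np\sim C\vep^{-\alpha}x\,\P(|X_0|>x)$, we conclude as in
Section~\ref{sec:proofmain} that
\begin{equation}\label{eq:I}
\frac{u_1(b)}{x\,\P(|X_0|>x)}\to\frac1\rho\int_0^\infty
\E\big[h(\Phi(\ul{y\Theta}_{0,\infty}))-h(\Phi(\ul{y\Theta}_{1,\infty}))\big]\,
d(-y^{-\alpha})\,.
\end{equation}

The two values of $\Phi$ in \eqref{eq:I} differ by at most $y$, and both are at
most $yB$. The function $h$ is $1$-Lipschitz and vanishes on $[0,1/2]$. Hence the
bracket is dominated by $y\1_{yB>1/2}$, whose $d(-y^{-\alpha})$-integral
$\alpha(2B)^{\alpha-1}/(\alpha-1)$ has finite mean. Let $\vep\downarrow0$, then
$b\to1$, then $C\to\infty$. As $B<\infty$ a.s., the bracket tends to
$(y\Phi(\Theta_{0,\infty})-1)_+-(y\Phi(\Theta_{1,\infty})-1)_+$. For $a\ge0$ we have
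$\int_0^\infty(ya-1)_+\,d(-y^{-\alpha})=a^\alpha/(\alpha-1)$. By dominated
convergence and Fubini's theorem, the right-hand side of \eqref{eq:I} therefore
tends to that of \eqref{eq:ruin}.

\emph{Small values and late times.} For $0<\delta\le1/2$,
\begin{equation}\label{eq:sand}
u_1(1+\delta)-v\le\P\Big(\sup_{t\ge0}(S_t-\rho t)>x\Big)\le u_1(1-\delta)+v+w\,,
\end{equation}
where $v=\P(\max_{t\le n}|\ov S_t|>\delta x)$ and
$w=\P(\sup_{t>n}(S_t-\rho t)>x)$. By \eqref{eq:vsv}, the upper limit of
$v/(x\,\P(|X_0|>x))$ tends to $0$ as $\vep\downarrow0$.

To bound $w$, choose $\vep_0$ such that the upper limit in \eqref{eq:vsv} is finite
for $\delta=1$ and $\Lambda_m=[\rho m/2,\rho m]$. Distinguish whether or not
$M_{1,m}>\vep_0\rho m/2$. By regular variation, there is a constant $K$, not
depending on $C$, such that
$\P(\max_{t\le m}S_t>\rho m/2)\le Km\,\P(|X_0|>m)$ for all large $m$. As in
\cite{MW}, split the times $t>n$ into dyadic intervals. For large $x$,
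\[
w\le\sum_{l\ge1}\P\Big(\max_{t\le2^ln}S_t>\rho\,2^{l-1}n\Big)
\le K\sum_{l\ge1}2^ln\,\P(|X_0|>2^ln)\le2K\int_n^\infty\P(|X_0|>y)\,dy\,.
\]
By Karamata's theorem \cite[Proposition 1.5.10]{BGT}, the last integral is
asymptotic to $n\,\P(|X_0|>n)/(\alpha-1)$, hence to
$C^{1-\alpha}x\,\P(|X_0|>x)/(\alpha-1)$.

Now divide \eqref{eq:sand} by $x\,\P(|X_0|>x)$ and let $x\to\infty$,
$\vep\downarrow0$, $\delta\downarrow0$ and $C\to\infty$, in this order. Both bounds
tend to the right-hand side of \eqref{eq:ruin}.\qed

\end{document}
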